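\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}

\title{Floer's exact triangle and cosmetic surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daemi, Lidman and Miller Eismeier proved that the $1/n$- and $-1/n$-surgeries on a non-trivial knot in the three-sphere are different oriented manifolds, and that no ribbon homology cobordism joins them. Their proof constructs a distance-two surgery triangle and uses filtered instanton homology. We give a shorter proof which needs neither. The main observation is that the cobordism from $+1$-surgery to $-1$-surgery is split by a three-sphere in two different ways. A path of metrics between the two splittings defines a map on instanton homology, and a handle slide reduces its injectivity to Floer's original triangle.
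\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cosmetic surgeries}
Write $S^3_r(K)$ for $r$-surgery on a knot $K\subset S^3$. The cosmetic surgery conjecture \cite{Gordon} asserts that if $K$ is non-trivial, then the oriented manifold $S^3_r(K)$ determines $r$. Work in Heegaard Floer homology, culminating in \cite{NiWu,Hanselman}, showed that a counterexample must have slopes $\pm2$ or $\pm1/n$. Daemi, Lidman and Miller Eismeier excluded the second possibility.

\begin{theorem}[{\cite[Theorem 1.3]{DLME}}]\label{thm:main}
Let $K\subset S^3$ be a non-trivial knot and $n$ a non-zero integer. There is no orientation-preserving diffeomorphism between $S^3_{1/n}(K)$ and $S^3_{-1/n}(K)$, and there is no ribbon homology cobordism from either manifold to the other.
\end{theorem}

Here \emph{ribbon} means that the cobordism can be built without $3$-handles. The slopes $\pm2$ are the subject of the recent preprint \cite{OpenAI}, which relies on \cite{DLME} for the slopes $\pm 1/n$. We know of no proof of Theorem~\ref{thm:main} other than the original one, and the purpose of this paper is to give a simpler one. We deduce it from the following statement about Floer's instanton homology $I(Y)$, taken with rational coefficients.

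\begin{theorem}\label{thm:noinj}
Let $K\subset S^3$ be a non-trivial knot and let $m,n\geq1$. No homology cobordism from $S^3_{-1/m}(K)$ to $S^3_{1/n}(K)$ induces an injective map on instanton homology.
\end{theorem}

\subsection{The strategy}
Take $m=n=1$ for the moment. We follow the plan of \cite{DLME}: count instantons of index $-1$ over a path of metrics on a negative-definite cobordism, so as to obtain an injection $I(S^3_1(K))\to I(S^3_{-1}(K))$. Such a map lowers the difference between eight times the Chern--Simons invariant and the grading. It therefore cannot be followed by an injection in the opposite direction which comes from a homology cobordism.

The difficulty is to construct the map and to prove it injective. In \cite{DLME} this is done by establishing a distance-two surgery triangle, modeled on \cite{CDX}. That requires three pentagons of metrics, gluing along $\mathbb{RP}^3$ and $S^2\times S^1$, and a cancellation between two bundles. The same triangle is used again to pass from $1$ to $n$.

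We proceed differently. The cobordism $B$ from $S^3_1(K)$ to $S^3_{-1}(K)$ consists of two $(-1)$-framed handles attached along parallel copies of the dual knot. Either handle alone produces $S^3$, so $B$ contains two separating three-spheres $\Sigma_1,\Sigma_2$. We use a single bundle, and a path from a metric broken along $\Sigma_1$ to one broken along $\Sigma_2$. The resulting map $\Phi(\Sigma_1,\Sigma_2)$ is additive under concatenation of paths, and the analogous map for two disjoint spheres is zero. Now attach a $0$-framed handle along a third parallel copy. This creates a $(-1)$-sphere, whose tubular neighborhood has a boundary $E$ disjoint from $\Sigma_2$. In the enlarged cobordism,
\[
\Phi(\Sigma_1,\Sigma_2)=\Phi(\Sigma_1,E)+\Phi(E,\Sigma_2)=\Phi(\Sigma_1,E).
\]
After a blow-down, the right side is one of the homotopies in Scaduto's proof \cite{Scaduto} of Floer's triangle, and is known to be injective.

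Two further simplifications complete the proof. The passage from $1$ to $n$ needs only Floer's triangle and the blow-up formula. Also, index $-1$ leaves a margin of $1/8$ in the energy inequality, so we can work with one small perturbation and one finite-dimensional complex. No filtered homology groups, and no limits of perturbations, are required.

\begin{remark}
Beyond the foundations of the theory, we quote three published results: Floer's triangle, the non-vanishing theorem of Kronheimer and Mrowka, and the behavior of instanton homology under ribbon cobordisms. All three are also used in \cite{DLME}, although we need the first in its chain-level form. No result of \cite{DLME} or \cite{CDX} is used. We do not reprove the other theorems of \cite{DLME}, such as the distance-two triangle itself.
\end{remark}

\begin{remark}
The function $\rho$ in Section~\ref{sec:nilpotence} is a rescaling of the quantity behind the invariant $\ell$ of \cite{DLME}, which builds on \cite{Daemi,NST}. Counting instantons over a path of metrics whose endpoints support no solutions goes back at least to Ruberman \cite{Ruberman}, and the calculus of broken metrics is that of \cite{KMOS,KM-unknot}. The homotopies in Floer's triangle are also combined with Chern--Simons estimates in \cite{DLMES}, to study Mazur manifolds. Factorizations of surgery maps by blow-ups, as in Proposition~\ref{prop:n}, are familiar in framed instanton homology; see for instance \cite{LiYe}.
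\end{remark}

\section*{Organization}
Section~\ref{sec:floer} recalls the results we quote and states the properties of the maps $\Phi$. Section~\ref{sec:surgery} proves two injectivity statements for surgery cobordisms, from which Theorems~\ref{thm:main} and \ref{thm:noinj} are deduced in Section~\ref{sec:proof}. The properties of $\Phi$ are verified in Section~\ref{sec:families}.

\section{Instanton Floer homology}\label{sec:floer}

Fix a knot $K\subset S^3$, with meridian $\mu$ and Seifert longitude $\lambda$, and put
\[
Y_k=S^3_{1/k}(K)\quad(k\in\Z),\qquad Z=S^3_0(K).
\]
In particular $Y_0=S^3$.

\subsection{Groups and cobordism maps}
Let $Y$ be an integer homology sphere with the trivial bundle, or $Z$ with the non-trivial $SO(3)$-bundle. The Floer complex $C(Y)$ is the finite-dimensional $\Q$-vector space generated by the irreducible critical points of a small perturbation of the Chern--Simons functional, modulo determinant-one gauge transformations. Its homology is $I(Y)$. The only reducible critical point on a homology sphere is the trivial connection $\theta$, and on $Z$ there is none. We have $C(S^3)=0$, and $I(-Y)$ is dual to $I(Y)$. See \cite{Donaldson} and \cite[Section 4]{Scaduto}.

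Call a cobordism $W\colon Y\to Y'$ \emph{negative} if $H_1(W;\Z)=0$ and no class in $H_2(W;\Z)$ has positive square. Unions of cobordisms are read from left to right. We specify a bundle on $W$ by its class $w\in H^2(W;\Z/2)$, which must be non-zero on any end equal to $Z$, and we omit $w$ when there is only one choice. If $W$ is negative or has $Z$ as an end, there is an induced map $(W,w)_*\colon I(Y)\to I(Y')$. The remaining choices (an integral lift of $w$, a homology orientation, and identifications over the ends) alter it only by a sign or an automorphism of $I(Z)$. We make them compatibly when cutting and gluing, so that the composition law holds up to sign.

We also use the simplest blow-up formula:
\begin{equation}\label{eq:blowup}
(W\#\CPb,w)_*=\pm(W,w)_*\quad\text{if $w$ vanishes on the exceptional sphere.}
\end{equation}
As for closed manifolds \cite[Section 9.3]{DK}, this holds because only the trivial connection on $\CPb$ contributes when the neck is long, and that connection is unobstructed.

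\begin{theorem}[{\cite[7.21--7.22]{KM-sutures}}]\label{thm:KM}
If $K$ is non-trivial, then $I(Z)\neq0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1]{DLVW}}]\label{thm:ribbon}
Let $X\colon Y\to Y'$ be a ribbon homology cobordism between integer homology spheres, and let $\overline X\colon Y'\to Y$ be $X$ with its orientation reversed. Then $\overline X_*\circ X_*=\pm\mathrm{id}$ on $I(Y)$.
\end{theorem}

\subsection{Maps from pairs of spheres}
Let $W\colon Y\to Y'$ be a negative cobordism with a class $w$.

\begin{definition}
An embedded three-sphere in the interior of $W$ is a \emph{vanishing sphere} if either
\begin{enumerate}[label=(\roman*)]
\item it separates $Y$ from $Y'$, or
\item it bounds a punctured $\CPb$ in $W$ on which $w$ is non-zero.
\end{enumerate}
\end{definition}

Given vanishing spheres $P$ and $Q$, which may intersect, choose a path of metrics that starts at a metric broken along $P$, ends at a metric broken along $Q$, and is unbroken in between. Count the instantons of index $-1$ over this path which have irreducible limits. The next two propositions are proved in Section~\ref{sec:families}.

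\begin{proposition}\label{prop:formal}
This count induces a map $\Phi_{W,w}(P,Q)\colon I(Y)\to I(Y')$, independent of the path and unchanged by an isotopy of either sphere. It has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\Phi_{W,w}(P,R)=\Phi_{W,w}(P,Q)+\Phi_{W,w}(Q,R)$.
\item If $P$ and $Q$ are disjoint, then $\Phi_{W,w}(P,Q)=0$.
\item If $W\cup W'$ is negative and $P,Q\subset W$, then
\[
\Phi_{W\cup W',w}(P,Q)=\pm(W',w)_*\circ\Phi_{W,w}(P,Q).
\]
The corresponding formula holds for a cobordism attached to the incoming end of $W$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:nilpotent}
Let $Y$ be an integer homology sphere with $I(Y)\neq0$. Let $M\colon Y\to Y$ be a negative cobordism, and let $P,Q\subset M$ be three-spheres, each separating the two ends. Then some non-zero element of $I(Y)$ lies in the kernel of $\Phi_{M,w}(P,Q)$ for every $w\in H^2(M;\Z/2)$.
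\end{proposition}

\subsection{Floer's exact triangle}
The slopes $\lambda$, $\mu+k\lambda$ and $\mu+(k-1)\lambda$ form a surgery triad. There are thus $2$-handle cobordisms
\[
V_k\colon Z\to Y_k,\qquad W_k\colon Y_k\to Y_{k-1},\qquad T_k\colon Y_k\to Z,
\]
all of them negative. Here $W_k$ and $T_k$ are the traces of $-1$-surgery and $0$-surgery on the dual knot in $Y_k$. Each of $V_k$ and $T_k$ carries exactly one class that is non-zero on $Z$. The two classes on $W_k$ are denoted $0$ and $1$. In each of the composites $V_k\cup W_k$ and $W_k\cup T_{k-1}$, the cocore of the first handle and the core of the second form a sphere of square $-1$, which we call the \emph{standard sphere}.

\begin{theorem}[\cite{Floer,BD}; {\cite[Theorem 2.1 and Section 5]{Scaduto}}]\label{thm:triangle}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every $k$ there is an exact triangle
\[
\cdots\to I(Z)\xrightarrow{(V_k)_*}I(Y_k)\xrightarrow{(W_k,0)_*}I(Y_{k-1})\xrightarrow{(T_{k-1})_*}I(Z)\to\cdots.
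\]
The classes used here are non-zero on the standard spheres.
\item Let $U=W_1\cup T_0\colon Y_1\to Z$, with the class $w$ from (a). Let $\Sigma\subset U$ be the middle level $Y_0=S^3$, and let $E$ be the boundary of a tubular neighborhood of the standard sphere. Then $\Phi_{U,w}(\Sigma,E)\colon I(Y_1)\to I(Z)$ is injective.
\end{enumerate}
\end{theorem}

Let us locate (b) in \cite{Scaduto}, where the admissible bundles include the trivial bundle on a homology sphere. Write $f_i\colon C_i\to C_{i+1}$ for the chain maps in the triangle. In \cite[Section 5.2]{Scaduto}, a nullhomotopy $h_i$ of $f_{i+1}f_i$ is defined using the path from a metric broken along the middle level to one broken around the standard sphere. The rest of that section verifies the hypothesis of \cite[Lemma 5.1]{Scaduto}, namely that $f_{i+2}h_i+h_{i+1}f_i$ induces an isomorphism on homology. Take $C_i=C(Y_1)$. Then $C_{i+1}=C(S^3)=0$, so $f_i=0$ and $h_i$ is injective on homology. By definition, $h_i$ induces $\pm\Phi_{U,w}(\Sigma,E)$.

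\section{Surgery cobordisms}\label{sec:surgery}

\subsection{From $1/n$-surgery to $+1$-surgery}

\begin{proposition}\label{prop:n}
For $k\geq2$, the kernels of $(W_k,0)_*$ and $(W_k,1)_*$ meet only in zero. For $n\geq1$,
\[
\dim I(Y_n)=n\dim I(Z)=\dim I(Y_{-n}).
\]
\end{proposition}

\begin{proof}
In $V_k\cup W_k$, the second handle is attached along a $(-1)$-framed meridian of the attaching circle of the first. Blowing it down gives $V_k\cup W_k\cong V_{k-1}\#\CPb$, with the standard sphere as exceptional sphere. The class used in Floer's triangle is non-zero on this sphere. Replacing $0$ by $1$ on $W_k$ adds the dual of the cocore of the second handle, which meets the sphere once. The new class therefore vanishes on the sphere, and \eqref{eq:blowup} gives
\begin{equation}\label{eq:factor}
(W_k,1)_*\circ(V_k)_*=(V_{k-1})_*
\end{equation}
up to isomorphisms of the source and target.

The map $(V_1)_*$ is injective, by exactness and $I(Y_0)=0$. By \eqref{eq:factor} and induction, $(V_k)_*$ is injective for all $k\geq1$. For $k\geq2$, equation \eqref{eq:factor} then shows that $(W_k,1)_*$ is injective on $\operatorname{im}(V_k)_*=\ker(W_k,0)_*$. This is the first claim.

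Since $(V_k)_*$ is injective, the triangle becomes a short exact sequence
\[
0\to I(Z)\to I(Y_k)\to I(Y_{k-1})\to0\qquad(k\geq1),
\]
and so $\dim I(Y_n)=n\dim I(Z)$. The $1/n$- and $0$-surgeries on the mirror of $K$ are $-Y_{-n}$ and $-Z$, so the remaining equality follows by duality.
\end{proof}

\subsection{From $+1$-surgery to $-1/m$-surgery}

\begin{proposition}\label{prop:key}
For each $m\geq1$ there are a negative cobordism $B\colon Y_1\to Y_{-m}$, a class $w$, and three-spheres $\Sigma_1,\Sigma_2\subset B$, each separating the ends, such that $\Phi_{B,w}(\Sigma_1,\Sigma_2)$ is injective.
\end{proposition}

\begin{proof}
Identify the surgery solid torus in $Y_1$ with $S^1\times D^2$ so that the circles $S^1\times\{z\}$ are parallel to $\lambda$. Choose distinct interior points $z_0,\dots,z_{m+1}\in D^2$, and put $J_i=S^1\times\{z_i\}$. Join $z_0$ to the other points by arcs meeting only at $z_0$, and let $A_i$ be the resulting annulus between $J_0$ and $J_i$. The $J_i$ have pairwise linking number zero, and the annuli induce their Seifert framings.

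Attach $2$-handles $H_i$ to $Y_1\times[0,1]$ along the circles $J_i\times\{1\}$, with framing $0$ for $i=0$ and framing $-1$ for $i\geq1$. Performing $-1$-surgery on one of the circles changes the meridian of the solid torus by $-\lambda$, and leaves the other circles parallel to its core. Hence attaching any $r$ of the handles $H_1,\dots,H_{m+1}$ gives a cobordism to $Y_{1-r}$. Define
\begin{align*}
B&=(Y_1\times[0,1])\cup H_1\cup\dots\cup H_{m+1}\colon\ Y_1\to Y_{-m},\\
\widehat B&=B\cup H_0=B\cup T_{-m}\colon\ Y_1\to Z.
\end{align*}
The cores of the $H_i$, capped by Seifert surfaces, give an orthogonal basis $x_0,\dots,x_{m+1}$ of $H_2(\widehat B)$, with $x_0^2=0$ and $x_i^2=-1$ for $i\geq 1$. Thus $B$ and $\widehat B$ are negative. Define $w$ by
\[
w(x_1)=0,\qquad w(x_i)=1\quad\text{for }i\neq1.
\]
It is non-zero on $Z$, since a generator of $H_2(Z)$ maps to $\pm x_0$.

\emph{The three spheres.} For $i=1,2$, consider
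\[
\Delta_i=(Y_1\times\{0\})\cup(J_i\times[0,1])\cup\operatorname{core}(H_i)\subset B.
\]
A regular neighborhood of $\Delta_i$ is a copy of $W_1$. Its outgoing boundary $\Sigma_i$ is therefore a three-sphere separating the ends of $B$.

The submanifold $(Y_1\times[0,1])\cup H_1\cup H_0$ is the cobordism $U$ of Theorem~\ref{thm:triangle}(b). It carries the class used there, and $\Sigma_1$ is its middle level, up to isotopy. Its standard sphere is the union of the cocore of $H_1$, an annulus in $\partial H_1\cup(A_1\times\{1\})$, and the core of $H_0$. Push this sphere slightly into the interior of $U$, and let $E$ be the boundary of a thin tubular neighborhood of it. Then $E$ is a vanishing sphere of type (ii). It lies close to $H_1\cup(A_1\times\{1\})\cup H_0$, which is disjoint from $\Delta_2$. Taking the neighborhood of $\Delta_2$ thin, we have
\begin{equation}\label{eq:disjoint}
E\cap\Sigma_2=\varnothing.
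\end{equation}

\emph{The remaining handles.} In the outgoing boundary $Z$ of $U$, each $J_i$ with $i\geq2$ bounds a disk. It is made from $A_i$ and a meridian disk of the solid torus glued in along $J_0$. These disks are disjoint and induce the Seifert framings. So $H_2,\dots,H_{m+1}$ are attached along a $(-1)$-framed unlink, and
\[
\widehat B=U\cup N,\qquad N\cong(Z\times[0,1])\,\#\,m\CPb.
\]
The exceptional classes are $x_i-x_0$ for $i\geq2$, and $w$ vanishes on all of them. By \eqref{eq:blowup}, the map $(N,w)_*$ is an isomorphism.

\emph{The computation.} Proposition~\ref{prop:formal} and \eqref{eq:disjoint} now give
\begin{align*}
\pm(T_{-m})_*\circ\Phi_{B,w}(\Sigma_1,\Sigma_2)
&=\Phi_{\widehat B,w}(\Sigma_1,\Sigma_2)&&\text{by (c)}\\
&=\Phi_{\widehat B,w}(\Sigma_1,E)+\Phi_{\widehat B,w}(E,\Sigma_2)&&\text{by (a)}\\
&=\Phi_{\widehat B,w}(\Sigma_1,E)&&\text{by (b)}\\
&=\pm(N,w)_*\circ\Phi_{U,w}(\Sigma_1,E)&&\text{by (c).}
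\end{align*}
The last map is injective by Theorem~\ref{thm:triangle}(b). Hence so is $\Phi_{B,w}(\Sigma_1,\Sigma_2)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:noinj}]
Suppose that $X\colon Y_{-m}\to Y_n$ is a homology cobordism with $X_*$ injective. Take $B,w,\Sigma_1,\Sigma_2$ from Proposition~\ref{prop:key}, and form the negative cobordism
\[
M=W_n\cup\dots\cup W_2\cup B\cup X\colon\ Y_n\to Y_n.
\]
(For $n=1$ there are no factors $W_k$.) For $v=(v_2,\dots,v_n)\in\{0,1\}^{n-1}$, let $w_v$ be the class which restricts to $v_k$ on $W_k$ and to $w$ on $B$. By Proposition~\ref{prop:formal}(c),
\[
\Phi_{M,w_v}(\Sigma_1,\Sigma_2)=\pm X_*\circ\Phi_{B,w}(\Sigma_1,\Sigma_2)\circ(W_2,v_2)_*\circ\dots\circ(W_n,v_n)_*.
\]
Given a non-zero $x\in I(Y_n)$, Proposition~\ref{prop:n} lets us choose $v_n,\dots,v_2$ in turn so that the image of $x$ in $I(Y_1)$ is non-zero. The two remaining maps are injective, so $\Phi_{M,w_v}(\Sigma_1,\Sigma_2)x\neq0$. On the other hand, $I(Y_n)\neq0$ by Theorem~\ref{thm:KM} and Proposition~\ref{prop:n}. This contradicts Proposition~\ref{prop:nilpotent}.
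\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $n>0$. An orientation-preserving diffeomorphism gives a product cobordism $Y_{-n}\to Y_n$, which induces an isomorphism. A ribbon homology cobordism $Y_{-n}\to Y_n$ induces an injection, by Theorem~\ref{thm:ribbon}. If instead $X\colon Y_n\to Y_{-n}$ is a ribbon homology cobordism, the same theorem shows that $\overline X_*\colon I(Y_{-n})\to I(Y_n)$ is surjective. It is then injective, because the two spaces have equal dimension by Proposition~\ref{prop:n}. Each of the three cases contradicts Theorem~\ref{thm:noinj}.
\end{proof}

\section{Families of metrics}\label{sec:families}

We use the standard compactness, gluing and orientation theory for families of broken metrics, as in \cite[Section 3.9]{KM-unknot} and \cite[Section 4]{Scaduto}. What has to be checked is that the trivial connection does not interfere.

\subsection{Energy and index}
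Our families on a negative cobordism are parametrized by an interval or a polygon $G$, and are unbroken over its interior. A boundary face may be broken along disjoint vanishing spheres, which carry round metrics and no perturbation. It may also be broken along the level $Y'$ between two stacked cobordisms.

The metrics are products on fixed collars of the ends, and of such a level $Y'$. The ASD equation is perturbed only on these collars and the adjoining cylinders, by holonomy perturbations as in \cite[Section 3]{KM-knot}. On the cylinders we use the perturbation that defines the Floer complex. On the collars it is cut off, and a further perturbation depending on the point of $G$ is added. By unique continuation, a solution with an irreducible limit is irreducible on the corresponding collar. A generic choice therefore makes the parametrized moduli spaces of such solutions regular, over every face. We need no regularity for other solutions.

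Let $\kappa(A)$ be the topological energy of $A$, that is, the Chern--Weil integral representing $-p_1/4$ of the adjoint bundle. Let $\ind A$ be the index of the linearized equation for a fixed metric. Both are additive under gluing, except that gluing along $\theta$ adds $3$ to the index. On a manifold with $b_1=b^+=0$ and homology sphere ends, a connection whose limits are all trivial satisfies
\begin{equation}\label{eq:index}
\ind A=8\kappa(A)-3,\qquad \kappa(A)\in\tfrac14\Z;
\end{equation}
see \cite[Chapter 3]{Donaldson}. On a punctured $\CPb$ with $w\neq0$ we have $\kappa(A)\equiv\frac14 \pmod 1$.

\begin{lemma}\label{lem:energy}
If the perturbations are small enough, then every solution has $\kappa(A)>-1/8$. The required bound does not depend on the metric away from the collars and cylinders.
\end{lemma}

\begin{proof}
The integrand of $\kappa$ is a positive multiple of $|F_A^-|^2-|F_A^+|^2$, so it is non-negative wherever the equation is unperturbed. On a collar, $F^+_A$ is given by the perturbation term. This is bounded, uniformly in $A$, by a constant times the norm of the perturbation. On a cylinder, the equation is the downward gradient flow of $\CS+f$, where $f$ is the perturbation and $\CS$ is normalized so that its drop equals $\kappa$. A cylinder of any length thus contributes at least $-2\sup|f|$. There are boundedly many collars and cylinders, so the total negative contribution tends to zero with the perturbations.
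\end{proof}

We assume from now on that the perturbations are this small. Consider a sequence of solutions over $G$ with fixed irreducible limits and fixed index. A subsequence converges to a broken solution, possibly with bubbles. It consists of solutions on the pieces of the broken manifold and on cylinders, matched at \emph{junctions}. The index of the sequence is the sum of the indices of these components, plus $3$ for each junction at $\theta$, plus $8$ for each bubble (counted with multiplicity). We call this sum the total index.

\begin{lemma}\label{lem:index}
If a broken solution with irreducible outer limits has a bubble or a junction at $\theta$, then its total index is at least $3-\dim G$. In particular, this holds if the metric is broken along a vanishing sphere.
\end{lemma}

\begin{proof}
Suppose the metric lies in the interior of a face of dimension $d\le\dim G$. By regularity, the components having an irreducible limit have indices adding up to at least $-d$.

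The components and junctions form a tree, which we root at the incoming end. Pair each component $A$ whose limits are all trivial with the adjacent junction on the side of the root. Such an $A$ lives on a cylinder, or on a piece cut out of a negative cobordism by homology spheres, so \eqref{eq:index} applies. With Lemma~\ref{lem:energy} it gives $\kappa(A)\geq0$. The pair therefore contributes $\ind A+3=8\kappa(A)\geq0$. This shows that the total index is at least $-d$, and at least $8-d$ if there is a bubble.

Suppose that a junction at $\theta$ lies on the path from the incoming end to the outgoing end. The last such junction is followed by a component with an irreducible limit, so it has not been paired. The total index is then at least $3-d$.

If a junction lies off this path, the metric is broken along a sphere of type (ii), and so $d\leq\dim G-1$. An innermost such sphere bounds a punctured $\CPb$ with $w\neq0$. The component on it has $\kappa\geq1/4$, so its pair contributes at least $2$. The total index is then at least $2-d\geq3-\dim G$.
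\end{proof}

\subsection{Proof of Proposition~\ref{prop:formal}}
Let $m_G$ count the solutions of index $-\dim G$ over $G$ with irreducible limits. By Lemma~\ref{lem:index}, the compactified moduli spaces of index at most $1-\dim G$ involve no bubbles and no trivial junctions. Hence $m_G$ is defined, and counting the ends of the one-dimensional moduli spaces gives the usual relation
\begin{equation}\label{eq:boundary}
m_{\partial G}=\pm\,\partial\circ m_G\pm m_G\circ\partial.
\end{equation}
The same lemma shows that a face broken along a vanishing sphere contributes nothing to $m_{\partial G}$. For a path from $P$ to $Q$, the left side of \eqref{eq:boundary} is therefore zero, and $m_G$ induces a map on homology. For a polygon, \eqref{eq:boundary} says that the maps of the edges not broken along vanishing spheres sum to zero on homology.

Any loop formed by such edges and broken edges bounds a polygon of metrics: make the necks finite near the boundary, and extend over the interior by convexity. Any two metrics broken along $P$ are likewise joined by a path of such metrics. Two paths from $P$ to $Q$ are thus opposite edges of a quadrilateral whose other edges are broken along $P$ and along $Q$. This proves independence of the path.

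For (a), use a hexagon whose edges alternate between the three paths and three edges broken along $P$, $Q$ and $R$.

For (b), use a triangle. One vertex is broken along both $P$ and $Q$, the two edges through it are broken along $P$ and along $Q$ respectively, and the third edge is a path from $P$ to $Q$.

For (c), take a path on $W$ and a fixed metric on $W'$, and join them by a neck whose length ranges over $[1,\infty]$. This gives a square. Two of its edges are broken along $P$ and along $Q$, and the edge of neck length $1$ defines $\Phi_{W\cup W',w}(P,Q)$. Over the edge of infinite neck length, regularity forces a solution of total index $-1$ to have index $-1$ on $W$ and index $0$ on $W'$. That edge therefore defines the composite. The incoming end is treated in the same way. Applied to product cobordisms, (c) also shows that $\Phi$ is independent of the metrics and perturbations on the ends.

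Finally, if $P'$ is a small perturbation of $P$, then a parallel copy of $P$ is disjoint from both. So $\Phi_{W,w}(P,P')=0$ by (a) and (b). Subdividing an isotopy and using (a) again proves isotopy invariance. \qed

\subsection{Proof of Proposition~\ref{prop:nilpotent}}\label{sec:nilpotence}
Use the same metric and perturbation on the two ends of $M$, and put $\delta(A)=8\kappa(A)-\ind A$. Changing the instanton number by $j$ changes $\kappa$ by $j$ and the index by $8j$. So for a given manifold and class $w$, the number $\delta(A)$ depends only on the limits of $A$. For each generator $\alpha$ of $C(Y)$, choose a connection $A_\alpha$ on $\R\times Y$ from $\alpha$ to $\theta$, and define
\[
\rho(\alpha)=\delta(A_\alpha).
\]

Let $A$ be a connection on $(M,w)$ from a generator $\alpha$ to a generator $\beta$. Let $A_0$ be a connection on $(M,w)$ with trivial limits, so that $\delta(A_0)=3$ by \eqref{eq:index}. Gluing $A$ to $A_\beta$, and gluing $A_\alpha$ to $A_0$, give two connections on $(M,w)$ from $\alpha$ to $\theta$. Comparing them, we find
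\[
\delta(A)+\rho(\beta)=\rho(\alpha)+\delta(A_0)-3=\rho(\alpha).
\]
If $A$ is a solution of index $-1$, then Lemma~\ref{lem:energy} gives
\[
\rho(\alpha)-\rho(\beta)=8\kappa(A)+1>0.
\]

Thus, for every $w$, the chain map defining $\Phi_{M,w}(P,Q)$ sends each generator to a combination of generators on which $\rho$ is strictly smaller. Any composite of $\dim C(Y)$ of these maps is therefore zero. Take a non-zero $x\in I(Y)$, and a longest composite of the maps $\Phi_{M,w}(P,Q)$, possibly empty, which does not kill $x$. The image of $x$ under this composite is non-zero and is killed by every $\Phi_{M,w}(P,Q)$. \qed

\end{document}
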